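# Special polynomials and the rigidity of two-soliton solutions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Zarmi used special polynomials to search for equations that share the soliton of an integrable equation and have two-soliton solutions. For the mKdV sequence the search covered scaling weights 6 and 8, with a prescribed form of the solution. Here the problem is solved in all weights, with no assumption on the degree or form of the rational two-soliton solution, on the soliton profile, or on the weight of the field.

If a homogeneous polynomial evolution equation without quadratic terms has two-soliton solutions that are rational in the exponentials, then these are the mKdV solutions. The equation differs from a flow of the mKdV hierarchy by a special polynomial, and all such polynomials are given explicitly. The existence of $N\ge2$ solitons forces the equation into the hierarchy precisely in weights below $(N+1)^2$.

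The two-soliton classification is also obtained, in all weights, for phase-invariant equations that share the NLS soliton.

PACS: 02.30.Ik, 05.45.Yv

## 1. Multi-soliton solutions – Definitions and results

Consider the equation

$$u_t=P[u]=u_n+K[u]\qquad(u_k\equiv\partial_x^ku,\quad n\ge2).\tag{1}$$

Assign the weight $1$ to $\partial_x$ and an arbitrary weight $w>0$ to $u$. The polynomial $P$ has complex coefficients and is homogeneous of scaling weight $W=n+w$. *All monomials of $K$ have degree at least three.* This holds, for example, whenever the equation is invariant under $u\to-u$.

Let $E_i=a_i\exp(p_ix+p_i^nt)$, $1\le i\le N$. Eq. (1) has a unique perturbation series [2, 3],

$$U=\sum_\nu c_\nu(p)E^\nu=E_1+\dots+E_N+\cdots,$$

$$G_\nu c_\nu=-\big[K[U]\big]_\nu,\qquad G_\nu=\Big(\sum\nu_ip_i\Big)^n-\sum\nu_ip_i^n,\tag{2}$$

where $[\,\cdot\,]_\nu$ is the coefficient of $E^\nu$. Each $c_\nu$ is a rational function, homogeneous of degree $-(|\nu|-1)w$.

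Call a set of wave numbers *thin* if it lies in a countable union of algebraic hypersurfaces. An open set of positive wave numbers is not thin. Eq. (1) is said to *have $N$-soliton solutions* if:

1. $U$ is the Taylor series of a rational function of $E_1,\dots,E_N$ for a set of wave numbers that is not thin.
2. The single wave $s(E)=U(E,0,\dots,0)$, taken at $p_1=1$, tends to zero as $E\to\infty$.

The reference solutions are those of the AKNS hierarchy [4, 5]. Its $n$-th flow is

$$u_t=S_n=u_n+\cdots,\qquad v_t=\tilde S_n=\varepsilon v_n+\cdots,\qquad\varepsilon=(-1)^{n+1},$$

with $S_2=u_2+2u^2v$ and $S_3=u_3+6uvu_1$. Put $F_i=b_i\exp(q_ix+\varepsilon q_i^nt)$. In matrix form (cf. [6]), the $N$-soliton solution of this flow is

$$u=\mathbf 1^T(I+XY)^{-1}\mathbf E,\qquad v=\mathbf 1^T(I+YX)^{-1}\mathbf F,\qquad X_{il}=\frac{E_i}{p_i+q_l},\quad Y_{li}=\frac{F_l}{p_i+q_l}.\tag{3}$$

For odd $n$, the reduction $v=u$, $q_i=p_i$, $F_i=E_i$ gives the mKdV hierarchy $u_t=S_n[u]$ and its solution $U^0$. The single soliton is $p\,\mathrm{sech}(px+p^nt+\text{const})$.

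Let $I_N$ be the ideal of differential polynomials that vanish on all $N$-soliton solutions $U^0$. The elements of $I_1$ are the local special polynomials of [1].

**Theorem 1.** *Let $N\ge2$. Eq. (1) has $N$-soliton solutions if and only if $w=1$, $n$ is odd and, after a rescaling $u\to\gamma u$ with $\gamma\in\mathbb C^*$,*

$$P=S_n+Q,\qquad Q\in I_N.\tag{4}$$

*In that case $U=U^0$. The number of free parameters in $Q$ is the coefficient of $y^W$ in*

$$\sum_{k>N}\frac{y^{k^2}}{\big[(1-y)(1-y^2)\cdots(1-y^k)\big]^2}.\tag{5}$$

Section 2 gives a basis of $I_N$, whose lowest element $H_{N+1}$ has weight $(N+1)^2$. Theorem 1 therefore has the following consequences.

- Two-soliton solutions force $P=S_n$ exactly for $W=4,6,8$. For $W=10,12,14$ there are $2,10,30$ free parameters.
- For every $N\ge2$ and every even $W\ge(N+1)^2$, the equation $u_t=S_n+u^{W-(N+1)^2}H_{N+1}$ has $N$-soliton solutions and no $(N+1)$-soliton solutions of any rational form.

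For equations of the form (1), this settles the first open problem of [1], which asks when two solitons guarantee $N$ solitons. The NLS sequence is treated in Theorem 2, in Section 5.

In [1], the weights $W=6,8$ were analyzed with the sech profile and with $u=2\partial_x\arctan(g/f)$, where $g$ is linear and $f-1$ is quadratic in $E_1,E_2$. The families used there include quadratic terms. However, this form gives $c_{11}=0$, which forces those terms to vanish. Hence Theorem 1 contains both cases.

Higher-order bilinear equations of mKdV type were studied in [7, 8]. Equations of KdV weight with a four-term Hirota solution were tabulated through order 21 in [9]. The passage from three to $N$ solitons has recently been proved for irreducible bilinear symbols [10]. All these works start from a bilinear form or a prescribed tau function. The all-order classification of Sanders and Wang [11] also uses the polynomials $G_\nu$, but it assumes a higher symmetry. The use of resonances as obstructions goes back to Zakharov and Schulman [12]. The main new step here is Lemma 4, which compares the resonances at the two ends of a soliton.

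## 2. Special polynomials in all scaling weights

Use the coefficients of the standard Riccati series [5],

$$\mu_0=u,\qquad\mu_{k+1}=\partial_x\mu_k+v\sum_{i+j=k-1}\mu_i\mu_j,\tag{6}$$

with $v=u$ until Section 5. Each $\mu_k$ has weight $k+1$ and equals $u_k$ plus nonlinear terms in lower derivatives. Every differential polynomial is thus a unique polynomial in the $\mu_k$.

Appendix II shows that, on the solution (3),

$$\mu_k=\sum_{i=1}^N\rho_i\zeta_i^k,\qquad\rho_i=E_i+O(3),\qquad\zeta_i=p_i+O(2).\tag{7}$$

Here $O(d)$ denotes a series in the exponentials that starts in degree $d$ or higher. Substituting the sums in Eq. (7) into $Q$ yields a polynomial $Q^\sharp(\rho,\zeta)$.

The lowest-degree part of $Q[U^0]$ is the part of $Q^\sharp$ of lowest degree in $\rho$, with $(\rho,\zeta)$ replaced by $(E,p)$. In particular, $Q\in I_N$ if and only if $Q^\sharp=0$.

### 2.1 A basis

For $0\le l_0<\dots<l_{k-1}$, consider the *products of size $k$*,

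$$\mu_0^{m_0}\cdots\mu_{k-1}^{m_{k-1}}\det(\mu_{i+l_j})_{0\le i,j<k}.\tag{8}$$

The lowest one is $H_k=\det(\mu_{i+j})$, of weight $k^2$. For example, $H_2=uu_2-u_1^2+u^4$ is the polynomial $R^{(4,1)}$ of [1]. The following fact belongs to the theory of Hankel ideals (cf. [13]). A proof is included for completeness.

*The products of size $k>N$ form a basis of $I_N$.*

With fewer than $k$ solitons, the determinant in Eq. (8) vanishes. With $k$ solitons it equals

$$\rho_1\cdots\rho_k\det(\zeta_r^{\,i})\det(\zeta_r^{\,l_j}).$$

The last factors are linearly independent for different $l$. By Vandermonde inversion, $\zeta_1,\dots,\zeta_k,\mu_0,\dots,\mu_{k-1}$ are algebraically independent. Hence the products of size $k$ lie in $I_{k-1}$ and are linearly independent modulo $I_k$.

Their generating function by weight is the $k$-th term of Eq. (5). By the Durfee square identity [14], the sum over all $k\ge0$ is $\prod_j(1-y^j)^{-1}$, which counts all differential monomials. So the products, together with $1$, form a basis of all differential polynomials. The assertion and Eq. (5) follow.

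For $N=1$, Eq. (5) gives 5 parameters at $W=6$, as in [1]. At $W=8$ it gives 14, where [1] reports 13.

### 2.2 The first deviation

Suppose that $w=1$, $n$ is odd, $P=S_n+Q$ and $Q\notin I_N$. Let $D\ge3$ be the lowest degree in $Q[U^0]$. One has

$$(\partial_t-\partial_x^n)(U-U^0)=Q[U^0]+\big(K[U]-K[U^0]\big).$$

The last bracket starts in a higher degree than $U-U^0$. Hence $U-U^0$ starts in degree $D$, with coefficients

$$d_\nu=-Q_\nu/G_\nu,\qquad|\nu|=D,\tag{9}$$

that are not all zero. Each $Q_\nu$ is a *polynomial* in the wave numbers, and $d_\nu$ is homogeneous of degree $1-D$. A nonzero $d_\nu$ must therefore have many poles. The next section shows that few are available.

## 3. Poles of the perturbation series

Assume that Eq. (1) has $N$-soliton solutions. By homogeneity, set $p_1=1$. Write $E=E_1$ and $\theta=E\,d/dE$.

The rational function $s$ obeys $\theta s=P[s]$, with $\partial_x$ replaced by $\theta$. If $s$ decays like $E^{-j}$ at infinity, then $(-j)^n=-j$. Hence $n$ is odd.

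### 3.1 Resonances

For integers $j,m$, put $g_{jm}(\lambda)=(j+m\lambda)^n-j-m\lambda^n$. The next two lemmas are proved in Appendix I.

**Lemma 1.** *Let $n\ge3$ be odd.*

*(a) If $jm\ne0$, $\lambda\ne0$ and $g_{jm}(\lambda)=0$, then $jm\operatorname{Re}\lambda<0$.*

*(b) For $j\ge2$, all roots of $g_{j1}$ satisfy $\operatorname{Re}\lambda=-j/2$. The root $-1$ of $g_{21}$ is double.*

*(c) For $j,m\ge1$ and $j+m\ge4$, the factors $p_1$, $p_2$, $p_1+p_2$ divide $G_{jm}$ with total multiplicity at most two.*

**Lemma 2.** *Let $n\ge2$, and let at least three of the $\nu_i$ be nonzero. For any constants $\beta_i$, the polynomial $(\sum\nu_ik_i)^n-\sum\beta_ik_i^n$ has at most three linear factors that involve at most two variables, counted with multiplicity.*

### 3.2 Expansion around one soliton

Write

$$U=\sum_\sigma U_\sigma(E)\,E_2^{\sigma_2}\cdots E_N^{\sigma_N},$$

and call the $U_\sigma$ *rows*. The row $U_0$ is $s$. The other rows obey

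$$L_\sigma U_\sigma=\Phi_\sigma,\qquad L_\sigma=\sum_{k=0}^nA_k(E)(\theta+M)^k-\theta-M',\tag{10}$$

where

$$M=\sum\sigma_ip_i,\qquad M'=\sum\sigma_ip_i^n,\qquad A_k=\frac{\partial P}{\partial u_k}[s].$$

The driving term $\Phi_\sigma$ is a polynomial in the wave numbers and in rows of lower degree and their $\theta$-derivatives. It vanishes for $|\sigma|=1$.

Here $A_n=1$, and the other $A_k$ vanish at $E=0$ and $E=\infty$. At both points, for every integer $j$,

$$L_\sigma E^j=\big(G_{(j,\sigma)}+o(1)\big)E^j.\tag{11}$$

**Lemma 3.** *Let $f(E)$ be the denominator of $s$. Each row has the form $B/f^r$, where $B$ is a polynomial in $E$ of degree at most $r\deg f$, with coefficients rational in the wave numbers.*

*Proof.* Discard the thin set on which some $G_\nu$ with $\nu\ge0$, $|\nu|\ge2$ vanishes. At each remaining point where $U$ is rational, all rows are rational in $E$ and regular at $0$.

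By induction on $|\sigma|$, Eq. (10) shows that their finite poles lie at zeros of $f$. The same induction shows that they are bounded at infinity. Indeed, $\Phi_\sigma$ is bounded there, so growth like $E^j$ with $j\ge1$ would give $G_{(j,\sigma)}=0$ by Eq. (11).

At each such point, therefore, $f^rU_\sigma$ is a polynomial of degree at most $r\deg f$ for some $r$. For fixed $r$, this condition is the vanishing of certain Taylor coefficients, which are rational in the wave numbers. The set of points is not thin, so the condition holds identically for some $r$. ∎

Now let $Z$ be an irreducible hypersurface along which some row has a pole. Choose such a row $U_\sigma$ of least degree, and let $V(E)$ be its leading Laurent coefficient along $Z$.

The function $V$ is nonzero, rational, and bounded at $0$ and $\infty$. Since $\Phi_\sigma$ is regular along $Z$, one has $L_\sigma V=0$. If $c_{(0,\sigma)}$ is regular along $Z$, then also $V(0)=0$. In that case $V$ behaves like $E^j$ at $0$ and like $E^{-j'}$ at $\infty$, and Eq. (11) gives *two* resonances:

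$$G_{(j,\sigma)}=G_{(-j',\sigma)}=0\quad\text{on }Z,\qquad j\ge1,\quad j'\ge0.\tag{12}$$

### 3.3 The two-soliton case

Let $N=2$ and $\lambda=p_2/p_1$.

**Lemma 4.** *All poles of all $c_{jm}$ lie on $p_1p_2(p_1+p_2)=0$. The pole of the row $U_1$ at $\lambda=-1$ has the same order as that of $c_{21}$, which is at most two.*

*Proof.* Let $\lambda_0\ne0$ be a pole. The coefficients $c_{0m}$ are regular there, so Eq. (12) gives

$$g_{jm}(\lambda_0)=g_{-j',m}(\lambda_0)=0.$$

By Lemma 1(a), the first equation gives $\operatorname{Re}\lambda_0<0$. If $j'\ge1$, the second would give $\operatorname{Re}\lambda_0>0$. Hence $j'=0$, so that $(m^n-m)\lambda_0^n=0$ and $m=1$.

There are no quadratic terms, so $c_{11}=0$ and $j\ge2$. Lemma 1(b) gives $\operatorname{Re}\lambda_0=-j/2\le-1$.

Since $c_{jm}(p_1,p_2)=c_{mj}(p_2,p_1)$, the point $1/\lambda_0$ is also a pole. Hence $\operatorname{Re}(1/\lambda_0)\le-1$ as well. The two inequalities force $\lambda_0=-1$, and then $j=2$.

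The leading Laurent coefficient of $U_1$ thus has a nonzero $E^2$ term. Finally, $g_{21}c_{21}$ is a polynomial, and $-1$ is a double root of $g_{21}$. ∎

## 4. The mKdV sequence – Proof of Theorem 1

If Eq. (4) holds, then $U^0$ solves Eq. (1), so $U=U^0$. The converse is proved first for $N=2$.

### 4.1 The weight and the cubic coefficient

Write $\varphi(E;\lambda)=U_1$. By Eq. (10), $g_{j1}c_{j1}$ is a combination of the $c_{i1}$ with $i<j$. The coefficients of this combination are polynomials in $\lambda$ of degree at most $n-1$.

One has $c_{01}=1$ and $c_{11}=0$. For $j\ge2$, the polynomial $g_{j1}$ has degree $n-1$, and $g_{j1}(0)\ne0$. So each $c_{j1}$ is regular at $\lambda=0$ and bounded as $\lambda\to\infty$. Lemmas 3 and 4 now give

$$\varphi=\varphi_0(E)+\frac{\varphi_1(E)}{\lambda+1}+\frac{\varphi_2(E)}{(\lambda+1)^2}.\tag{13}$$

The $\varphi_i$ are rational and bounded at infinity, with $\varphi_0(0)=1$ and $\varphi_1(0)=\varphi_2(0)=0$. Four values of $\lambda$ are examined.

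**The limit $\lambda\to\infty$.** The order $\lambda^{n-1}$ of $L_1\varphi=0$ reads

$$n\theta\varphi_0+A_{n-1}\varphi_0=0.$$

The polynomial $\partial P/\partial u_{n-1}$ has weight 1, and its monomials have degree at least two. Hence $A_{n-1}$ is zero or a multiple of $s^d$ with $d\ge2$. The function $s$ has a pole, whereas $\theta\varphi_0/\varphi_0$ has only simple poles. So $A_{n-1}=0$ and $\varphi_0=1$. The order $\lambda^{n-2}$ then gives

$$n\,\theta\varphi_1=-A_{n-2}.\tag{14}$$

**The value $\lambda=1$.** Here $U=s(E_1+E_2)$, so

$$s'=1+\tfrac12\varphi_1+\tfrac14\varphi_2.\tag{15}$$

**The value $\lambda=-1$.** At this value $L_1$ annihilates $\varphi_2$. It also annihilates $E^2s'$, as one sees by applying $\theta$ to $\theta s=P[s]$. Both functions are $O(E^2)$, and $g_{j1}(-1)\ne0$ for $j\ge3$. By Eq. (11), $\varphi_2$ is a constant multiple of $E^2s'$. Eq. (15) then gives the following bound:

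$$\text{at a pole of }s\text{ of order }r,\quad\theta\varphi_1\text{ has a pole of order at most }r+2.\tag{16}$$

**The value $\lambda=-3$.** Suppose that $\varphi_1(\infty)=0$. Eq. (15) gives $\varphi_2(\infty)=-4$, so $\varphi(\infty;-3)=0$. Then $\varphi(E;-3)$ decays like $E^{-j'}$ with $j'\ge1$, and $g_{-j',1}(-3)=0$. This contradicts Lemma 1(a). Therefore

$$\varphi_1(\infty)\ne0.\tag{17}$$

These facts determine $w$. By Eq. (17), $\varphi$ has a pole at $\lambda=-1$, so $c_{21}\ne0$ by Lemma 4. Thus $K$ has cubic terms, and $2w$ is an integer.

By Eqs. (14) and (17), $\partial P/\partial u_{n-2}\ne0$. This polynomial has weight 2, and its monomials have degree at least two. Hence $w=\frac12$ or $w=1$.

If $w=\frac12$, then $A_{n-2}=\alpha s^4+\beta s\,\theta s$. For $\alpha=0$, Eq. (14) makes $\varphi_1$ a multiple of $s^2$, contrary to Eq. (17). For $\alpha\ne0$, the function $A_{n-2}$ has a pole of order $4r>r+2$, contrary to (16). So $w=1$.

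By Eq. (13),

$$c_{21}(1,\lambda)=\frac{a\lambda+b}{(\lambda+1)^2},\qquad(a,b)\ne(0,0).$$

Let $K_3(\xi_1,\xi_2,\xi_3)$ be the symmetric symbol of the cubic part of $K$. It has degree $n-2$, and $g_{21}c_{21}=-3K_3(1,1,\lambda)$. Symmetry and Euler's identity give

$$\partial_3K_3=\tfrac{n-2}3K_3\quad\text{at }(1,1,1).$$

Also $g_{21}'(1)=\frac n3g_{21}(1)$. Hence $\partial_\lambda c_{21}=-\frac23c_{21}$ at $\lambda=1$, which means $b=2a$.

A rescaling of $u$ makes $a=-1$. Then

$$c_{21}=-\frac{2p_1+p_2}{p_1(p_1+p_2)^2},\tag{18}$$

which is the value obtained from Eq. (3).

### 4.2 All higher coefficients

Put $Q=P-S_n$, and suppose that $Q\notin I_2$. Consider the deviations (9), with $j+m=D$ and $j,m\ge1$.

If $D=3$, they vanish by Eq. (18) and symmetry.

If $D\ge4$, Lemma 4 confines the poles of $d_{jm}$ to $p_1p_2(p_1+p_2)=0$. By Lemma 1(c), a nonzero $d_{jm}$ then has degree at least $-2$. But its degree is $1-D\le-3$. So these deviations vanish too.

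At $p_1=p_2$, both $U$ and $U^0$ depend only on $E_1+E_2$. Hence

$$D\,d_{D0}(p_1)=d_{D-1,1}(p_1,p_1)=0,$$

and likewise $d_{0D}=0$. All $d_\nu$ vanish, a contradiction. This proves Theorem 1 for $N=2$.

### 4.3 Three or more solitons

Let $N\ge3$. Setting $E_N=0$ shows that the equation has $(N-1)$-soliton solutions. By induction, $Q\in I_{N-1}$. In particular, each $c_{(0,\sigma)}$ is a coefficient of $U^0$, with poles only on the hyperplanes $p_i+p_l=0$.

*Every pole of every $c_\nu$ lies on a hyperplane whose equation involves at most two wave numbers.*

To see this, let $Z$ be any other pole hypersurface. Eq. (12) applies, and reads

$$(M+j)^n=M'+j,\qquad(M-j')^n=M'-j'.$$

The difference is a nontrivial polynomial equation for $M$. So $M$ and $M'$ are constant on $Z$, and $Z$ is the hyperplane $\sum\sigma_ip_i=Mp_1$.

At least two of the $\sigma_i$ are nonzero, since otherwise $Z$ would involve at most two wave numbers. Use the equation of $Z$ to eliminate one of the corresponding $p_l$ from $M'=\sum\sigma_ip_i^n$. The result must be constant. The absence of terms $p_i^{n-1}p_k$ shows that exactly two $\sigma_i$ are nonzero. The absence of terms $p_i^{n-1}$ shows that $M=0$. Thus $Z$ involves only two wave numbers after all.

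Now suppose that $Q\notin I_N$. Since $Q\in I_{N-1}$, the polynomial $Q^\sharp$ vanishes whenever $\rho_i=0$ or $\zeta_i=\zeta_l$. So a nonzero $Q_\nu$ in Eq. (9) has all $\nu_i\ge1$ and is divisible by $\prod_{i<l}(p_i-p_l)$.

This product has degree at least three. It is prime to $G_\nu$, which is positive for positive wave numbers. By Lemma 2, the reduced denominator of $d_\nu$ has degree at most three. Hence $d_\nu$ has degree at least $0$, whereas $1-D<0$. This contradiction completes the proof of Theorem 1. ∎

## 5. The NLS sequence

Consider polynomial systems

$$u_t=P[u,v]=u_n+\cdots,\qquad v_t=\tilde P[u,v]=\varepsilon v_n+\cdots\qquad(n\ge2).\tag{19}$$

They are taken to be homogeneous, with $u$ and $v$ of weight 1, and invariant under $(u,v)\to(cu,v/c)$. Phase-invariant equations $\psi_t=i^{n-1}P[\psi,\psi^*]$ are included, with $u=\psi$, $v=\psi^*$ and a rescaled time. For these equations $q_i=p_i^*$, and an open set of complex $(p_1,p_2)$ gives a set of wave numbers that is not thin.

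The two-wave series starts with $u=E_1+E_2$ and $v=F_1+F_2$. Two-soliton solutions are again defined by its rationality on a set that is not thin. Let $\tilde\mu_k$ and $\tilde H_k$ be obtained from $\mu_k$ and $H_k$ by exchanging $u$ and $v$.

**Theorem 2.** *Suppose that Eq. (19) is solved by the NLS soliton, Eq. (3) with $N=1$, for all $p_1,q_1$. It has two-soliton solutions if and only if $Q=P-S_n$ and $\tilde Q=\tilde P-\tilde S_n$ vanish on the solutions (3) with $N=2$. For $n\le9$ this means $Q=\tilde Q=0$. For $n=10$ it means $Q=\alpha v^2H_3$ and $\tilde Q=\beta u^2\tilde H_3$, with arbitrary constants $\alpha,\beta$.*

Sufficiency is immediate. Necessity is proved in Sections 5.1 and 5.2, and the weights are computed in Section 5.3.

### 5.1 Poles

A row is now the coefficient of $E_2^aF_2^b$ in the pair $(u,v)$. In each component, the difference of the degrees in $E_1$ and $F_1$ is fixed. So the row is determined by its restriction to $E_1=F_1=E$.

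On rows, $\partial_x$ acts as $\frac12(p_1+q_1)\theta$ plus a constant, and $\partial_t$ has order at most one in $\theta$. Eq. (10) becomes a $2\times2$ system with an invertible constant leading coefficient. Its soliton-dependent coefficients vanish at $0$ and $\infty$, and have poles only at the zeros of $f=E^2+(p_1+q_1)^2$.

The resonance condition for the monomial $E_1^iF_1^jE_2^aF_2^b$ is

$$\delta\,(M+\ell)^n=M'+\ell',\tag{20}$$

where $\delta=1$ in the $u$-component, $\delta=\varepsilon$ in the $v$-component, and

$$M=ap_2+bq_2,\quad M'=ap_2^n+\varepsilon bq_2^n,\quad\ell=ip_1+jq_1,\quad\ell'=ip_1^n+\varepsilon jq_1^n.$$

For $(a,b)\ne0$ and $(i,j)\ne0$, Eq. (20) is not an identity. Discard the thin set on which one of these conditions holds or some $p_i+q_l$ vanishes. The proof of Lemma 3 then applies, with growth measured in the faster-growing component.

*Every pole lies on a hyperplane whose equation involves at most two of $p_1,q_1,p_2,q_2$.*

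Suppose that the equation of a pole hypersurface $Z$ involves at least three of them. Then $p_1,q_1$ are algebraically independent on $Z$, and the single-soliton coefficients are regular along $Z$.

The argument that led to Eq. (12) gives two relations (20) on $Z$, with the same $(a,b)\ne0$. One has $i+j\ge1$ and the other has $i+j\le0$, so their linear forms $\ell$ differ.

The difference of the two relations is a nontrivial polynomial equation for $M$. If the signs $\delta$ differ, it has degree $n$. If they agree, the coefficient of $M^{n-1}$ is $\pm n$ times the difference of the two forms $\ell$. Hence $M$ and $M'$ are algebraic over $\mathbb C(p_1,q_1)$ on $Z$.

If $ab\ne0$, then $p_2$ is transcendental over this field, because $Z$ has dimension three. Substitute $q_2=(M-ap_2)/b$ into $M'$. The coefficient of $p_2^{n-1}$ forces $M=0$. Then $Z$ is the hyperplane $ap_2+bq_2=0$, contrary to the assumption.

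Thus $ab=0$. One of $p_2,q_2$ is then algebraic over $\mathbb C(p_1,q_1)$, and the equation of $Z$ omits the other. Exchanging the two solitons shows that it also omits $p_1$ or $q_1$. This is again a contradiction.

So the equation of $Z$ involves at most two variables. Being homogeneous and irreducible, it is linear.

### 5.2 The first deviation

Section 2.2 applies to both components. Now $Q^\sharp$ and $\tilde Q^\sharp$ are polynomials in two sets of variables, $(\rho,\zeta)$ and $(\tilde\rho,\tilde\zeta)$, and are symmetric in each set separately. Suppose that they are not both zero.

By the single-soliton hypothesis and this symmetry, both vanish when $\rho_i=\tilde\rho_l=0$, for any $i,l$. Every monomial in the first deviation therefore involves at least three of $E_1,E_2,F_1,F_2$.

By Section 5.1 and Lemma 2, a nonzero coefficient $d_\nu$ has degree at least $-3$. Its degree is $1-D$, and $D$ is odd. Hence $D=3$.

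Up to exchanging $u$ and $v$, the monomial is $E_1E_2F_l$. Its numerator $Q_\nu$ is symmetric in $p_1,p_2$. It vanishes at $p_1=p_2$, again by the single-soliton hypothesis. So it is divisible by $(p_1-p_2)^2$, which is prime to the resonance polynomial.

The degree of $d_\nu$ is then at least $-1$, whereas $1-D=-2$. This contradiction proves necessity.

### 5.3 The lowest exceptional weight

By Section 2.1, the polynomials that vanish on two-soliton solutions have a basis of products of two expressions (8). One factor is in the $\mu_k$, the other is in the $\tilde\mu_k$, and at least one has size $k\ge3$.

An expression of size $k$ and degree $d$ has $d\ge k$ and weight at least $d+k(k-1)$. In $Q$, the degree in $\mu$ exceeds the degree in $\tilde\mu$ by one. So its weight $n+1$ is at least $9+2=11$, and equality holds only for $v^2H_3$. The same argument applies to $\tilde Q$. This completes the proof of Theorem 2. ∎

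## 6. Open problems

1. <u>Quadratic terms</u>: These cannot simply be admitted in Theorem 1, as the KdV equation shows. They allow additional poles at the roots of $g_{11}$. The KdV, Kaup–Kupershmidt and bidirectional sequences of [1] are therefore not covered here. Can an equation with the sech soliton and nonzero quadratic terms have rational two-soliton solutions?

2. <u>Other single waves</u>: The decay of $s$ is needed in Theorem 1, since $u_t=u_8+\det(u_{i+j})_{0\le i,j\le2}$ is solved by $E_1+E_2$. What replaces the theorem for kinks? If the profile is left free in Theorem 2, is the Sasa–Satsuma solution [15] the only additional possibility?

## Appendix I. Resonance polynomials

*Proof of Lemma 1.* (a) If $jm\operatorname{Re}\lambda\ge0$, then

$$|j+m\lambda|^n\ge\big(j^2+m^2|\lambda|^2\big)^{n/2}>|j|^n+|m\lambda|^n\ge|j+m\lambda^n|.$$

(b) Put $\lambda=\frac j2(-1+i\tan\phi)$, with $|\phi|<\pi/2$. The equation $g_{j1}=0$ becomes

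$$\cos n\phi-c\cos^n\phi=0,\qquad c=(2/j)^{n-1}\le1.$$

At $\phi=k\pi/n$, $1\le k\le(n-1)/2$, the left side has the sign $(-1)^k$. This gives $(n-3)/2$ positive roots, and as many negative ones.

For $j>2$, the left side is positive at $\phi=0$, which gives one more pair. For $j=2$, it is an even function that vanishes at $\phi=0$, which gives a root of multiplicity at least two. In both cases all $n-1$ roots of $g_{j1}$ are accounted for.

(c) Let $m=1$ and $j\ge3$. The polynomial $g_{j1}$ has degree $n-1$ and does not vanish at $0$ or $-1$. So $p_1$ divides $G_{j1}$ once, and the other two factors do not occur. The case $j=1$ is symmetric.

For $j,m\ge2$, neither $p_1$ nor $p_2$ divides $G_{jm}$. The value $g_{jm}(-1)=(j-m)^n-(j-m)$ vanishes only for $|j-m|\le1$. In that case

$$g_{jm}''(-1)=n(n-1)\,m\,[\,m(j-m)+1\,]\ne0.\qquad∎$$

*Proof of Lemma 2.* Call $k_i$ active if $\nu_i\ne0$. Expand the polynomial in the variables that a given linear factor omits. The factor must divide every coefficient of this expansion.

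It cannot omit two active variables $k_r,k_s$, because the coefficient of $k_r^{n-1}k_s$ is a nonzero constant. Hence there are exactly three active variables, and the factor involves two of them, $k_i$ and $k_l$.

The coefficient of $k_r^{n-1}$, for the third one, is $n\nu_r^{n-1}(\nu_ik_i+\nu_lk_l)$. So the factor is $\nu_ik_i+\nu_lk_l$, and it is simple. There are at most three such factors. ∎

## Appendix II. The Riccati series of the soliton solutions

Put $\Lambda=\operatorname{diag}(p_i)$ and $\tilde\Lambda=\operatorname{diag}(q_i)$. The matrices in Eq. (3) obey

$$X_x=\Lambda X,\qquad Y_x=\tilde\Lambda Y,\qquad\Lambda X+X\tilde\Lambda=\mathbf E\mathbf 1^T,\qquad\tilde\Lambda Y+Y\Lambda=\mathbf F\mathbf 1^T.$$

Define

$$\xi=(I+XY)^{-1}\mathbf E,\qquad\chi=(I+YX)^{-1}\mathbf F,\qquad\eta=X\chi,$$

so that $u=\mathbf 1^T\xi$ and $v=\mathbf 1^T\chi$. Differentiation of $(I+XY)\xi=\mathbf E$ gives

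$$(I+XY)\xi_x=\Lambda\xi-X\tilde\Lambda Y\xi=(I+XY)\Lambda\xi-uX\mathbf F.$$

Hence $\xi_x=\Lambda\xi-u\eta$. In the same way, $\chi_x=\tilde\Lambda\chi-vY\xi$. It follows that $\eta_x=v\mathbf E-vXY\xi=v\xi$.

The functions

$$a(z)=1+\sum_i\frac{\eta_i}{z-p_i},\qquad b(z)=\sum_i\frac{\xi_i}{z-p_i}$$

therefore obey $a_x=vb$ and $b_x=zb-ua$. Their ratio $\Gamma=b/a$ satisfies

$$z\Gamma=u+\Gamma_x+v\Gamma^2.$$

Comparison with Eq. (6) gives $\Gamma=\sum_k\mu_kz^{-k-1}$.

Finally, $\eta=O(2)$ and $\xi=\mathbf E+O(3)$. The monic polynomial $a(z)\prod(z-p_i)$ thus has $N$ simple roots $\zeta_i=p_i+O(2)$, as formal series in the exponentials. The residues of $\Gamma$ at these roots are $\rho_i=E_i+O(3)$. Expanding $\Gamma=\sum\rho_i/(z-\zeta_i)$ at infinity gives Eq. (7). The formula for $\tilde\mu_k$ follows by exchanging $u$ and $v$.
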